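\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\scl}{sc}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[BIBO stability of neutral delay systems]{BIBO Stability of Neutral Delay Systems in the Critical Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
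When the poles of a neutral delay system approach the imaginary axis, $H^\infty$-stability no longer implies bounded-input bounded-output (BIBO) stability, and only partial tests for the latter have been available. We prove that every $H^\infty$-stable delay system whose frequency response decays like $|\omega|^{-\beta}$ for some $\beta>1/2$ is BIBO stable. The delays are arbitrary, fractional systems are included, and nothing is assumed about how fast the poles approach the axis. The exponent $1/2$ is optimal. For systems of integer order with commensurate delays we obtain a necessary and sufficient condition for BIBO stability, and we show that this condition is not sufficient for incommensurate delays. The main tool is a counting theorem, by which the real parts of the characteristic roots of modulus at most $R$ have only $O(R^\eps)$ different orders of magnitude.
\end{abstract}

\subjclass[2020]{93D25, 34K40 (93C43, 42A38, 03C64).}
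\keywords{Neutral delay system, BIBO stability, $H^\infty$-stability, quasi-polynomial, impulse response, o-minimal structure.}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the input-output behaviour of linear delay systems of the form
\begin{equation}\label{eq:sys}
\sum_{j=0}^J p_j\Big(\frac{\dd}{\dd t}\Big)y(t-\tau_j)=\sum_{j=0}^J r_j\Big(\frac{\dd}{\dd t}\Big)u(t-\tau_j),\quad t>0,
\end{equation}
with zero initial data. Here $0=\tau_0<\tau_1<\dots<\tau_J$ are the delays and $p_j,r_j$ are polynomials. The transfer function of \eqref{eq:sys} is the quotient of quasi-polynomials
\begin{equation}\label{eq:G}
G(s)=\frac{\sum_{j=0}^J r_j(s)e^{-\tau_js}}{\sum_{j=0}^J p_j(s)e^{-\tau_js}}.
\end{equation}
A transfer function is \emph{$H^\infty$-stable} if it is holomorphic and bounded on the open right half-plane, which means that inputs in $L^2$ produce outputs in $L^2$. It is \emph{BIBO stable} if it is the Laplace transform of a finite complex Borel measure on $[0,\infty)$, the \emph{impulse response}, which means that bounded inputs produce bounded outputs; see \cite{Par04}, and \cite{AroWie26,SWZ24} for recent work on general infinite-dimensional systems. BIBO stability implies $H^\infty$-stability, but it is much harder to verify, because it cannot in general be read off from the size of $G$.

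For proper retarded systems, and for proper neutral systems whose characteristic roots keep away from the imaginary axis, both properties are decided by the location of the poles \cite{Log87,Par04}. The difficult case is the \emph{critical} one, in which infinitely many poles approach the axis from the left. Partington and Bonnet \cite{ParBon04} studied this case for one delay. Their basic example,
\begin{equation}\label{eq:PB}
G_\gamma(s)=\frac{1}{(s+1)^\gamma(s+1+se^{-s})},
\end{equation}
has no poles in the closed right half-plane. For integer $\gamma$ it is $H^\infty$-stable precisely when $\gamma\ge1$, while their method gives BIBO stability for $\gamma\ge4$. Bonnet, Fioravanti and Partington \cite{BFP11} extended the $H^\infty$ theory to several commensurate delays. Abusaksaka and Partington \cite{AbuPar14} found a sufficient condition for BIBO stability of systems with one delay, which covers $\gamma=2$ and $\gamma=3$. To our knowledge the problem of characterising BIBO stability in the critical case has remained open even for one delay. For incommensurate delays, where the poles need not lie on chains and may approach the axis arbitrarily fast, we know of no general test. We solve the characterisation problem for commensurate delays, and for arbitrary delays we determine the exact order of decay at high frequencies which makes every $H^\infty$-stable system BIBO stable.

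Our main result holds for a class which is larger than \eqref{eq:G}. By a \emph{generalised quasi-polynomial} we mean a finite sum
\begin{equation}\label{eq:gqp}
D(s)=\sum_{j=1}^J s^{\mu_j}a_j(1/s)e^{-\tau_js},
\end{equation}
where $\mu_j,\tau_j\in\RR$ and each $a_j$ is holomorphic near $0$. Such a function is holomorphic on the half-planes $\pm\im s>\omega_0$ if $\omega_0$ is large. We denote by $\cD$ the class of $H^\infty$-stable functions $G$ with the following two properties.
\begin{enumerate}
\item[(D1)] For some $\omega_0>0$, the restriction of $G$ to each of the two regions $\{s:\re s>0,\ \pm\im s>\omega_0\}$ is a quotient $N/D$ of generalised quasi-polynomials.
\item[(D2)] The boundary function $\omega\mapsto G(i\omega)$ is locally absolutely continuous, and its derivative lies in $L^q_{\mathrm{loc}}(\RR)$ for some $q>1$.
\end{enumerate}
Condition (D2) is automatic if $G$ continues meromorphically across the imaginary axis. Hence $\cD$ contains every $H^\infty$-stable function of the form \eqref{eq:G}, and one may also admit factors such as $\exp(-\sqrt{(s+a)(s+b)})$ with $a,b>0$, which describe lossy transmission lines. The class $\cD$ further contains all $H^\infty$-stable \emph{fractional} delay systems, in which $p_j$ and $r_j$ are linear combinations of real powers of $s$. For these, factoring out the lowest powers of $s$ shows that $G'(s)=O(|s|^{\kappa-1})$ as $s\to0$ for some $\kappa>0$, which gives (D2).

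Section~\ref{sec:roots} deals with the zeros of a generalised quasi-polynomial. We show in Theorem~\ref{thm:roots} that the distances to the imaginary axis of the zeros up to height $R$ fall into only $O(R^\eps)$ dyadic intervals, however small these distances may be. The proof uses the determinant method of Bombieri and Pila in its o-minimal form. In Section~\ref{sec:bibo} we deduce our main result, Theorem~\ref{thm:main}, according to which a function $G\in\cD$ is BIBO stable whenever its resonance peaks are square-summable against some power weight. In particular, $(s+1)^{-\beta}G(s)$ is BIBO stable for all $G\in\cD$ and $\beta>1/2$. We then prove in Theorem~\ref{thm:comm} that an $H^\infty$-stable system \eqref{eq:G} with commensurate delays is BIBO stable if and only if its frequency response is asymptotic to that of the associated difference system. Section~\ref{sec:sharp} shows by means of two model systems that these results are sharp. The first is \eqref{eq:PB}, which turns out to be BIBO stable exactly for real $\gamma>3/2$.

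We write $\CC_+=\{s\in\CC:\re s>0\}$ and take principal values of all complex powers. The notation $A\lesssim B$ means that $A\le CB$ with a constant $C$ which is independent of the variables under consideration, and $A\asymp B$ means that $A\lesssim B\lesssim A$. On $\RR^k$ we use the maximum norm. The \emph{scale} of a real number $x\ne0$ is the integer $m$ such that $2^m\le|x|<2^{m+1}$, and for $E\subseteq\RR$ we let $\scl E$ be the number of different scales of the non-zero elements of $E$.

\section{Characteristic roots near the imaginary axis}\label{sec:roots}

The real part of a zero $s$ of \eqref{eq:gqp} can be expressed as a tame function of the integers $\lfloor\tau_j\im s/2\pi\rfloor$. We shall show that tame functions take few scales at integer points.

\subsection{Definable sets and functions}

Throughout this section \emph{definable} means definable, with real parameters, in the expansion of the real field by all restricted analytic functions and all power functions $x\mapsto x^\mu$, $x>0$, with $\mu\in\RR$. This structure is o-minimal and polynomially bounded \cite{Mil94}; see \cite{vdD98} for background. We use the following three known results.

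\begin{enumerate}
\item[(C)] \emph{Cell decomposition} \cite[Chapter~3]{vdD98}. A definable family of subsets of $\RR^k$ of dimension less than $k$ can be split into finitely many definable families, for each of which some coordinate projection $\RR^k\to\RR^{k-1}$ is injective on every member. In particular, a definable family of finite subsets of $\RR$ is covered by the graphs of finitely many definable functions of the parameter.
\item[(P)] \emph{Preparation} \cite[Theorem~2.1]{DriSpe02}. If $f\colon\RR^{n}\times\RR\to\RR$ is definable, then $\RR^{n}\times\RR$ is a finite union of definable sets on each of which
$$f(v,y)=A(v)\,|y-\theta(v)|^r\,U(v,y).$$
Here $r\in\RR$, the functions $A,\theta\colon\RR^n\to\RR$ are definable, and on the set in question $y\ne\theta(v)$ and $1/2<U<2$.
\item[(R)] \emph{Reparametrisation} \cite[Corollary~5.2]{PilWil06}. Let $k\ge2$ and $r\in\NN$, and let $(\Gamma_b)$ be a definable family of subsets of $[-2,2]^k$ of dimension less than $k$. There exists $C>0$ such that each $\Gamma_b$ is covered by the images of at most $C$ maps $\varphi\colon(0,1)^{k-1}\to\RR^k$ of class $C^r$ whose partial derivatives of orders $0,\dots,r$ are bounded by $C$.
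\end{enumerate}

\subsection{Counting scales}

Our first lemma is a form of the determinant method of \cite{BomPil89,PilWil06} for points which are merely close to a definable set. Such points were studied by Habegger \cite{Hab18}, and the argument is a standard one. We include it in order to have the uniformity we need.

\begin{lem}\label{lem:det}
Let $k\ge2$ and $\eps>0$, and let $(\Gamma_b)$ be a definable family of subsets of $[-2,2]^k$ of dimension less than $k$. There exist $d\in\NN$ and $C>0$ such that, for all $b$ and all $T\ge1$, the set
$$\big\{x\in\ZZ^k:\dist(x/T,\Gamma_b)\le T^{-3d}\big\}$$
is covered by the zero sets of at most $CT^\eps$ non-zero real polynomials of degree at most $d$.
\end{lem}

\begin{proof}
Fix an integer $L\ge3k/\eps$. The number $Q=\binom{d+k}{k}$ of monomials of degree at most $d$ in $k$ variables grows like $d^k$, whereas the space of polynomials of degree less than $Ld$ in $k-1$ variables has dimension $O(d^{k-1})$. Choose $d$ so large that this dimension is at most $Q/2$, and apply (R) with $r=Ld$. Divide $(0,1)^{k-1}$ into $O(T^\eps)$ cubes of side at most $T^{-3/L}$.

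Fix one of the maps $\varphi$ and one of the cubes, and let $E$ be the set of $x\in\ZZ^k$ such that $|x/T-\varphi(u)|\le2T^{-3d}$ for some $u$ in the cube. Take $x_1,\dots,x_Q\in E$, with corresponding points $u_1,\dots,u_Q$. For a multi-index $\alpha$ of order at most $d$ let $P_\alpha$ be the Taylor polynomial of $\varphi^\alpha$ of degree $r-1$ at the centre of the cube. Then
$$(x_i/T)^\alpha=P_\alpha(u_i)+O(T^{-3d}).$$
The $Q\times Q$ matrix $(P_\alpha(u_i))$ has bounded entries and rank at most $Q/2$. If we expand $\Delta=\det((x_i/T)^\alpha)$ by multilinearity in the columns, every non-zero term therefore involves at least $Q/2$ columns of errors. Hence $|\Delta|\lesssim T^{-3dQ/2}$. On the other hand $\det(x_i^\alpha)$ is an integer, so either $\Delta=0$ or $|\Delta|\ge T^{-dQ}$. Thus $\Delta=0$ once $T$ exceeds a constant which does not depend on $b$. The vectors $(x^\alpha)_\alpha$, $x\in E$, then span a proper subspace of $\RR^Q$, so some non-zero polynomial of degree at most $d$ vanishes on $E$. This proves the result for large $T$. For the remaining values of $T$ the set to be covered has a bounded number of elements.
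\end{proof}

We now combine this lemma with the preparation theorem. In contrast to the counting theorems in \cite{Hab18,PilWil06}, no algebraic part has to be excluded.

\begin{prp}\label{prp:scales}
Let $f\colon\RR^n\times\RR^k\to\RR$ be definable and let $\eps>0$. Then
$$\scl\{f(a,x):x\in\ZZ^k,\ |x|\le T\}\lesssim T^\eps,\quad a\in\RR^n,\ T\ge1.$$
\end{prp}

\begin{proof}
We use induction on $k$, for all $n$, $f$ and $\eps$ simultaneously. The case $k=0$ is trivial. Let $k\ge1$, write $x=(x',y)\in\RR^{k-1}\times\RR$ and apply (P) with $v=(a,x')$. On each of the resulting sets, the scales of $A(a,x')$ and of
$$g(a,x)=y-\theta(a,x')$$
determine the scale of a non-zero value $f(a,x)$ up to a bounded number of possibilities. The inductive hypothesis applies to $A$. Since $\eps$ is arbitrary, it suffices to show that $g(a,\cdot)$ takes $O(T^{2\eps})$ scales at the integer points with $|x|\le T$.

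At points where $|\theta(a,x')|>2T$ the scales of $g$ and $\theta$ differ by at most one, so by the inductive hypothesis these points contribute $O(T^\eps)$ scales. We may thus assume that $|\theta(a,x')|\le2T$, and hence $|g(a,x)|\le3T$. If $k\ge2$, let $d$ be given by Lemma~\ref{lem:det} for the definable family
$$\Gamma_{a,T}=\big\{\big(u,\theta(a,Tu)/T\big):u\in[-1,1]^{k-1},\ |\theta(a,Tu)|\le2T\big\},$$
and if $k=1$ let $d=1$. The points with $|g(a,x)|\ge T^{-3d}$ contribute $O(1+\log T)$ scales.

It remains to consider the points with $|g(a,x)|<T^{-3d}$. For $k=1$ there are at most two of them. For $k\ge2$ they satisfy $\dist(x/T,\Gamma_{a,T})\le T^{-3d}$, so they lie in $O(T^\eps)$ sets $Z_P=\{x\in\RR^k:P(x)=0\}$, where $P\ne0$ has degree at most $d$. The sets $Z_P$ have dimension less than $k$ and form a definable family, parametrised by the coefficients of $P$. Split this family as in (C). On each piece we have
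$$g(a,x)=\tilde g\big((a,P),\pi x\big),$$
where $\pi\colon\RR^k\to\RR^{k-1}$ is a coordinate projection and $\tilde g$ is a definable function, which we extend by zero to the whole space. Now $\pi x\in\ZZ^{k-1}$ and $|\pi x|\le T$. By the inductive hypothesis, with parameters $(a,P)$, each set $Z_P$ contributes $O(T^\eps)$ scales, uniformly in $a$ and $P$. This gives $O(T^{2\eps})$ scales in total.
\end{proof}

\subsection{Zeros of generalised quasi-polynomials}

We state the next result for the upper half-plane. The version for the lower half-plane follows on replacing $D(s)$ by $\overline{D(\bar s)}$.

\begin{thm}\label{thm:roots}
Let $\sigma_0,\eps>0$ and let $D$ be a generalised quasi-polynomial which does not vanish identically for large $\im s$. If $\omega_0$ is sufficiently large, then
$$\scl\big\{\re\lambda:D(\lambda)=0,\ |\re\lambda|\le\sigma_0,\ \omega_0\le\im\lambda\le R\big\}\lesssim R^\eps,\quad R\ge\omega_0.$$
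\end{thm}

\begin{proof}
Write $D$ as in \eqref{eq:gqp}. For $n=(n_0,\dots,n_J)\in\RR^{J+1}$ let $X_n$ be the set of $x\in[-\sigma_0,\sigma_0]$ for which there exists $y\ge\omega_0$ such that
$$0\le y-n_0\le1,\qquad 0\le\tau_jy-2\pi n_j\le2\pi\quad(1\le j\le J)$$
and
$$\sum_{j=1}^J(iy)^{\mu_j}\Big(1-\frac{ix}{y}\Big)^{\mu_j}a_j\Big(\frac1{x+iy}\Big)e^{-\tau_jx}e^{-i(\tau_jy-2\pi n_j)}=0.$$
If $\omega_0$ is large, every transcendental function occurring here, other than the powers $y^{\mu_j}$, is evaluated only on a compact box inside its domain of analyticity. So $(X_n)$ is a definable family. The set of $n$ for which $X_n$ is finite, or equivalently has empty interior, is definable as well. By (C) there are definable functions $f_1,\dots,f_K\colon\RR^{J+1}\to\RR$ such that $X_n\subseteq\{f_1(n),\dots,f_K(n)\}$ whenever $X_n$ is finite.

For $n\in\ZZ^{J+1}$ the last equation reads $D(x+iy)=0$, and $x+iy$ is confined to a compact rectangle. Thus $X_n$ is finite. If $\lambda$ is one of the zeros in the statement, then $\re\lambda\in X_n$ for $n_0=\lfloor\im\lambda\rfloor$ and $n_j=\lfloor\tau_j\im\lambda/2\pi\rfloor$, and here $|n|\lesssim R$. The result follows from Proposition~\ref{prp:scales} applied to $f_1,\dots,f_K$.
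\end{proof}

\begin{rem}
Theorem~\ref{thm:roots} would be obvious if the non-zero real parts were bounded below in modulus by a negative power of $R$. No such bound holds in general. For instance, $2-e^{-s}-e^{-\alpha s}$ has a zero near $2\pi iq$ whose distance from the axis is comparable to $\dist(q\alpha,\ZZ)^2$ whenever $q\in\NN$ and the latter quantity is small, and $\alpha>0$ may be a Liouville number.
\end{rem}

\section{Criteria for BIBO stability}\label{sec:bibo}

A pole at distance $\delta$ from the axis affects the impulse response mainly at times of order $1/\delta$. We shall combine poles of the same scale by orthogonality and poles of different scales by the triangle inequality. Theorem~\ref{thm:roots} ensures that little is lost in the second step.

\subsection{A local estimate}

By the poles of $G\in\cD$ at high frequencies we mean those of the quotients $N/D$ in (D1). They lie in the open left half-plane, since $G$ is bounded on $\CC_+$.

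\begin{lem}\label{lem:local}
Let $G\in\cD$, and for $\ell\in\ZZ$ let $M_\ell^*=\max_{|\omega-\ell|\le6}|G(i\omega)|$. There exist $\ell_0,K,C>0$ with the following property. For each $\ell\in\ZZ$ with $|\ell|\ge\ell_0$ there is a list $\Lambda_\ell$ of at most $K$ poles of $G$, all within distance $5$ of $i\ell$, such that
$$\int_\ell^{\ell+1}|G(i\omega+i\eta)-G(i\omega)|^2\,\dd\omega\le C(M_\ell^*)^2\bigg(\eta^2+\sum_{\lambda\in\Lambda_\ell}\min\Big\{|\re\lambda|,\frac{\eta^2}{|\re\lambda|}\Big\}\bigg)$$
for $0<\eta\le1$.
\end{lem}

\begin{proof}
We may assume that $G\ne0$ and fix the sign of $\ell$. Let $G=N/D$ as in (D1), and let $\mathcal H$ be the Bergman space of the disc $|\zeta|<7$. We first show that the normalised translates of $N$ and $D$ form a relatively compact set. For $w=1/\ell$ the functions $N(i\ell+\cdot)$ and $D(i\ell+\cdot)$ lie in the span of the finitely many functions
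$$u_j(w)\colon\zeta\mapsto(1-iw\zeta)^{\mu_j}a_j\Big(\frac{-iw}{1-iw\zeta}\Big)e^{-\tau_j\zeta}$$
which come from the terms of $N$ and $D$. Each $u_j$ is a real-analytic $\mathcal H$-valued function of $w$ near $0$. Apply the Gram--Schmidt process to the $u_j$. At each step the orthogonalised vector is real-analytic in $w$. We discard it if it vanishes identically, and otherwise we divide it by the largest possible power of $w$ before normalising. This gives real-analytic functions $e_1,\dots,e_r$ on some interval $[-w_0,w_0]$ whose values are orthonormal and, for $w\ne0$, span the same space as the $u_j(w)$. The set $S$ of all unit vectors in the spaces spanned by $e_1(w),\dots,e_r(w)$, $|w|\le w_0$, is compact. For large $|\ell|$ we may thus write
$$g(\zeta):=G(i\ell+\zeta)=c\,\frac{n(\zeta)}{d(\zeta)},\quad c\in\CC,\ n,d\in S.$$

The elements of $S$ are uniformly bounded for $|\zeta|\le6$. By compactness there exist $\kappa,K>0$ such that every $v\in S$ satisfies $\max_{|x|\le1}|v(ix)|\ge\kappa$ and admits a radius $\rho\in(4,5)$ for which $|v|\ge\kappa$ on the annulus $\big||\zeta|-\rho\big|\le\kappa$ and $v$ has at most $K$ zeros in $|\zeta|<\rho$. Indeed, such constants exist for each single $v\ne0$, and by Rouch\'e's theorem they can be chosen uniformly on a neighbourhood of $v$. Put $M=M_\ell^*$. From $|cn|\le M|d|$ on $[-i,i]$ we get $|c|\lesssim M$. If $\rho$ is the radius associated with $d$, it follows that $|g|\lesssim M$ on the set $\Sigma$ formed by the circle $|\zeta|=\rho$ and its vertical diameter.

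Let $\zeta_1,\dots,\zeta_m$ be the poles of $g$ in $|\zeta|<\rho$, repeated according to multiplicity, and let $\Lambda_\ell$ consist of the points $i\ell+\zeta_j$. Then $m\le K$, $|\zeta_j|<\rho-\kappa$ and $\delta_j:=-\re\zeta_j>0$. We remove the poles one at a time by means of Blaschke factors, as in classical rational interpolation. Let $g_0=g$ and
$$b_j(\zeta)=\frac{\zeta+\overline{\zeta_j}}{\zeta-\zeta_j},\qquad g_j=\frac{g_{j-1}-g_{j-1}(-\overline{\zeta_j})}{b_j},\quad 1\le j\le m.$$
The poles of $g_j$ in $|\zeta|\le\rho$, with multiplicity, are among $\zeta_{j+1},\dots,\zeta_m$. We have $|b_j|=1$ on the imaginary axis and $|b_j|\ge\kappa/10$ on the circle. If $|g_{j-1}|\lesssim M$ on $\Sigma$, then $|g_{j-1}(-\overline{\zeta_j})|\lesssim M$ by the maximum principle on the right half-disc, and hence $|g_j|\lesssim M$ on $\Sigma$. So this bound holds for all $j$. The function $g_m$ is holomorphic on the whole disc, so $|g_m'|\lesssim M$ for $|\zeta|\le2$. Since $g_{j-1}-b_jg_j$ is constant, we obtain
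$$|g(ix+i\eta)-g(ix)|\lesssim M\Big(\eta+\sum_{j=1}^m|b_j(ix+i\eta)-b_j(ix)|\Big),\quad 0\le x\le1.$$
Finally, $b_j(\zeta)-1=-2\delta_j/(\zeta-\zeta_j)$, so that
$$\int_\RR|b_j(ix)-1|^2\,\dd x=4\pi\delta_j,\qquad\int_\RR|b_j'(ix)|^2\,\dd x=\frac{2\pi}{\delta_j}.$$
Hence $\int_\RR|b_j(ix+i\eta)-b_j(ix)|^2\,\dd x\lesssim\min\{\delta_j,\eta^2/\delta_j\}$, and the result follows.
\end{proof}

\subsection{Arbitrary delays}

We measure the resonance peaks of $G\in\cD$ by the numbers
$$M_\ell=\max_{\ell\le\omega\le\ell+1}|G(i\omega)|,\quad\ell\in\ZZ.$$

\begin{thm}\label{thm:main}
Let $G\in\cD$ and suppose that
\begin{equation}\label{eq:peaks}
\sum_{\ell\in\ZZ}(1+|\ell|)^\eps M_\ell^2<\infty
\end{equation}
for some $\eps>0$. Then $G$ is the Laplace transform of a function in $L^1(0,\infty)$. In particular, $G$ is BIBO stable whenever $G(i\omega)=O(|\omega|^{-\beta})$ as $|\omega|\to\infty$ for some $\beta>1/2$.
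\end{thm}

\begin{proof}
The function $f(\omega)=G(i\omega)$ lies in $L^2(\RR)$, so $G\in H^2(\CC_+)$. By the Paley--Wiener theorem the inverse Fourier transform $\check f$ is supported in $[0,\infty)$ and has Laplace transform $G$. We must show that $\check f\in L^1(\RR)$.

Let $\ell_0$ be as in Lemma~\ref{lem:local}, and so large that Theorem~\ref{thm:roots}, with $\sigma_0=5$, applies to all poles in $\Lambda_\ell$ for $|\ell|\ge\ell_0$. Choose $\chi\in C_c^\infty(\RR)$ equal to $1$ on $[-\ell_0-2,\ell_0+2]$, and put $f_0=\chi f$ and $f_1=f-f_0$. By (D2) we have $f_0,f_0'\in L^q(\RR)$ for some $q\in(1,2]$. The Hausdorff--Young inequality gives $(1+|t|)\check f_0\in L^{q/(q-1)}(\RR)$, and so $\check f_0\in L^1(\RR)$ by H\"older's inequality.

For $f_1$ we use the estimate behind Bernstein's theorem on absolute convergence \cite[Section~I.6]{Kat04}, namely
\begin{equation}\label{eq:bern}
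\|\check f_1\|_1\lesssim\|f_1\|_2+\sum_{k=0}^\infty2^{k/2}\|f_1(\cdot+2^{-k})-f_1\|_2.
\end{equation}
It follows from the Cauchy--Schwarz inequality and Plancherel's theorem, because $|e^{i2^{-k}t}-1|\ge2\sin(1/2)$ for $2^k\le|t|\le2^{k+1}$.

For $j\ge0$ and $m\in\ZZ$ let $A_{j,m}$ be the sum of $(M^*_\ell)^2$ over all pairs $(\ell,\lambda)$ such that $|\ell|\ge\ell_0$, $\lambda\in\Lambda_\ell$, the scale of $\ell$ is $j$ and the scale of $\re\lambda$ is $m$. Condition \eqref{eq:peaks} also holds with $M_\ell^*$ in place of $M_\ell$, and each list $\Lambda_\ell$ has at most $K$ entries. Hence $\sum_mA_{j,m}\lesssim2^{-\eps j}$. By Theorem~\ref{thm:roots} there are only $O(2^{\eps j/2})$ values of $m$ for which $A_{j,m}\ne0$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:A}
\sum_{j\ge0}\sum_{m\in\ZZ}A_{j,m}^{1/2}\lesssim\sum_{j\ge0}2^{-\eps j/4}<\infty.
\end{equation}

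Let $0<\eta\le1$. The difference $f_1(\omega+\eta)-f_1(\omega)$ vanishes on $[\ell,\ell+1]$ for $|\ell|<\ell_0$, and it is bounded everywhere by a constant multiple of $|f(\omega+\eta)-f(\omega)|+\eta|f(\omega)|$. Summing the estimates of Lemma~\ref{lem:local} and taking square roots, we find that
$$\|f_1(\cdot+\eta)-f_1\|_2\lesssim\eta+\sum_{j,m}A_{j,m}^{1/2}\min\{2^{m/2},\eta2^{-m/2}\}.$$
The series in \eqref{eq:bern} is therefore bounded by a constant multiple of
$$\sum_{k\ge0}2^{-k/2}+\sum_{j,m}A_{j,m}^{1/2}\sum_{k\ge0}2^{-|k+m|/2},$$
which is finite by \eqref{eq:A}. For the last assertion take $0<\eps<2\beta-1$.
\end{proof}

The class $\cD$ is closed under multiplication by $(s+1)^{-\beta}$ for $\beta\ge0$, since $(s+1)^{-\beta}=s^{-\beta}(1+1/s)^{-\beta}$. This gives the following consequence.

\begin{cor}\label{cor:filter}
If $G\in\cD$ and $\beta>1/2$, then $(s+1)^{-\beta}G(s)$ is the Laplace transform of a function in $L^1(0,\infty)$.
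\end{cor}

\begin{rem}
Thus one first-order low-pass filter makes every $H^\infty$-stable delay system BIBO stable. Both results extend to matrix-valued transfer functions by considering the entries separately.
\end{rem}

\subsection{Commensurate delays}

Suppose now that $G$ is of the form \eqref{eq:G} and that all delays are integer multiples of some $\tau>0$. Then
$$G(s)=F(s,e^{-\tau s}),\qquad F=P/Q,$$
where $P$ and $Q$ are coprime polynomials in two variables. Assume that $G$ is $H^\infty$-stable. For $0<|z|<1$ the equation $e^{-\tau s}=z$ has arbitrarily large solutions $s\in\CC_+$. It follows that the degree of $P$ in $s$ does not exceed that of $Q$, and that the rational function $F_\infty(z)=\lim_{s\to\infty}F(s,z)$ is bounded on the unit disc. Thus $F_\infty$ has no poles in the closed unit disc, and
$$G_\infty(s)=F_\infty(e^{-\tau s})$$
is the Laplace transform of an exponentially decaying sequence of point masses at $0,\tau,2\tau,\dots$. The function $G_\infty$ is the transfer function of the difference system obtained from \eqref{eq:sys} by keeping only the derivatives of highest order.

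\begin{thm}\label{thm:comm}
Let $G$ be an $H^\infty$-stable function of the form \eqref{eq:G} with commensurate delays. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $G$ is BIBO stable;
\item[\textup{(ii)}] $G(i\omega)-G_\infty(i\omega)\to0$ as $|\omega|\to\infty$;
\item[\textup{(iii)}] $(s+1)(G(s)-G_\infty(s))$ is $H^\infty$-stable.
\end{enumerate}
\end{thm}

\begin{proof}
After rescaling and subtracting $G_\infty$ we may assume that $\tau=1$ and $F_\infty=0$, and also that $F\ne0$. Corollary~\ref{cor:filter} with $\beta=1$ shows that (iii) implies (i).

Suppose that $G$ is the Laplace transform of a finite measure $\mu$. Choose $\sigma>0$ such that the leading coefficient of $Q$ with respect to $s$ has no zeros on the circle $|z|=e^{-\sigma}$. Then $G(\sigma+i\omega)=O(|\omega|^{-1})$, so the measure $e^{-\sigma t}\dd\mu(t)$ has a square-integrable Fourier transform. Hence $\mu$ is absolutely continuous, and (ii) follows from the Riemann--Lebesgue lemma.

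Now assume (ii). By the Phragm\'en--Lindel\"of principle, (iii) will follow once we know that $G(i\omega)=O(|\omega|^{-1})$. Let $n$ be the degree of $Q$ in $s$. Fix $\theta_0\in\RR$ and consider the entire functions
$$p(t,\theta)=t^nP\big(i/t,e^{-i(\theta_0+\theta)}\big),\qquad q(t,\theta)=t^nQ\big(i/t,e^{-i(\theta_0+\theta)}\big).$$
Then $p(0,\cdot)$ vanishes identically, $q(0,\cdot)$ does not, and
\begin{equation}\label{eq:lift}
G(iw)=\frac{p(1/w,\theta)}{q(1/w,\theta)}\quad\text{whenever}\quad w-\theta\in\theta_0+2\pi\ZZ.
\end{equation}
By compactness of $\RR/2\pi\ZZ$ it is enough to prove that
\begin{equation}\label{eq:goal}
|p(t,\theta)|\lesssim|t|\,|q(t,\theta)|
\end{equation}
for real $(t,\theta)$ near the origin. This is clear if $q(0,0)\ne0$. Otherwise the theorems of Weierstrass and Puiseux give, for either sign of $t$,
$$q(t,\theta)=u(t,\theta)\prod_{j=1}^m\big(\theta-\varphi_j(t)\big),$$
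where $u$ is holomorphic with $u(0,0)\ne0$ and each $\varphi_j$ is a convergent power series, without constant term, in a root of $|t|$. We proceed in three steps.

\emph{Step 1. We have $\im\varphi_j(t)>0$ for all small real $t\ne0$.} Fix $j$ and the sign of $t$. For small $t$ the function $\im\varphi_j$ is positive throughout, negative throughout or identically zero. Let $k$ be a large integer of the same sign as $t$. The function $\psi(w)=\varphi_j(1/w)$ extends holomorphically to the disc $|w-\theta_0-2\pi k|\le1$, and both $\psi$ and $\psi'$ tend to zero uniformly on this disc as $|k|\to\infty$. Hence the equation $w=\theta_0+2\pi k+\psi(w)$ has a solution $w_k$ in the disc, and
$$|\im w_k-\im\psi(\re w_k)|\le|\psi(w_k)-\psi(\re w_k)|\le\tfrac12|\im w_k|.$$
Now $Q(iw_k,e^{-iw_k})=0$, and the coprime polynomials $P$ and $Q$ have only finitely many common zeros. So $iw_k$ is a pole of $G$ for large $|k|$, which forces $\im w_k>0$. Thus $\im\psi(\re w_k)>0$, and the claim follows.

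From now on we take $t>0$. The case $t<0$ is treated in the same way.

\emph{Step 2. We have $\varphi_j(t)=r_j(t)+c_jt^{L_j}+o(t^{L_j})$, where $r_j$ is a real polynomial with $r_j(0)=0$, $L_j\in\NN$ and $\im c_j>0$.} Let $ct^\nu$ be the first non-zero term of $\varphi_j$ for which $\nu\notin\NN$ or $c\notin\RR$. Such a term exists by Step~1. For $k\in\ZZ$, continuing $\varphi_j$ through the angle $k\pi$ gives a small zero of $q((-1)^kt,\cdot)$ with imaginary part $\im(ce^{i\pi k\nu})t^\nu+o(t^\nu)$. By Step~1 we have $\im(ce^{i\pi k\nu})\ge0$ for all $k\in\ZZ$. If $\nu$ were not an integer, the points $ce^{i\pi k\nu}$ would be the vertices of a regular polygon centred at the origin with at least three vertices, which is impossible. Hence $\nu\in\NN$ and $\im c>0$.

\emph{Step 3. Proof of \eqref{eq:goal}.} For small real $\theta$, Step~2 gives
$$|q(t,\theta)|\asymp\prod_{i=1}^m\big(|\theta-r_i(t)|+t^{L_i}\big).$$
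Fix $j$ and put $y=\theta-r_j(t)$. Let $m_i\in\NN$ be the smaller of $L_i$ and the order of vanishing of $r_i-r_j$ at $0$. Then
\begin{equation}\label{eq:q}
|q(t,\theta)|\lesssim\prod_{i=1}^m\max\{|y|,t^{m_i}\}.
\end{equation}
The reverse estimate holds if $r_j(t)$ is nearest to $\theta$ among $r_1(t),\dots,r_m(t)$, since then $|\theta-r_i(t)|\ge\max\{|y|,|r_i(t)-r_j(t)|/2\}$. So it suffices to show, for each $j$, that
\begin{equation}\label{eq:p}
|p(t,r_j(t)+y)|\lesssim t\prod_{i=1}^m\max\{|y|,t^{m_i}\}.
\end{equation}

Write $p(t,r_j(t)+y)=\sum_{k,l\ge0}p_{kl}t^ky^l$ and let $B(\rho)=\sum_{i=1}^m\min\{\rho,m_i\}$. We claim that
\begin{equation}\label{eq:newton}
k+\rho l\ge1+B(\rho)\quad\text{whenever $p_{kl}\ne0$ and $\rho\ge0$.}
\end{equation}
Both sides are affine in $\rho$ between consecutive integers, so we may suppose that $\rho$ is an integer. For $\rho=0$ the claim holds because $p(0,\cdot)=0$. For $\rho\in\NN$ let $e$ be the least value of $k+\rho l$ with $p_{kl}\ne0$. Choose $\xi\in\RR$ such that $\sum_{k+\rho l=e}p_{kl}\xi^l\ne0$, and put $\theta(t)=r_j(t)+\xi t^\rho$. Then $|p(t,\theta(t))|\asymp t^e$, while $|q(t,\theta(t))|\lesssim t^{B(\rho)}$ by \eqref{eq:q}. By the intermediate value theorem there are arbitrarily large $\omega$ such that $\omega-\theta(1/\omega)\in\theta_0+2\pi\ZZ$, and for these \eqref{eq:lift} gives $|G(i\omega)|\gtrsim\omega^{B(\rho)-e}$. Thus (ii) implies that $e>B(\rho)$. Both numbers are integers, so \eqref{eq:newton} holds.

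For $0<|y|<1$ write $|y|=t^\rho$. By \eqref{eq:newton} every monomial with $p_{kl}\ne0$ satisfies $t^k|y|^l\le t^{1+B(\rho)}$, and the latter is the right-hand side of \eqref{eq:p}. The set of pairs $(k,l)$ with $p_{kl}\ne0$ has finitely many minimal elements in the product order. Hence $p(t,r_j(t)+y)$ is a finite sum of such monomials multiplied by convergent power series. This proves \eqref{eq:p} for small $y\ne0$, and by continuity for $y=0$.
\end{proof}

\begin{rem}
Condition (iii) reduces the question of BIBO stability to two questions of $H^\infty$-stability, of the kind studied in \cite{BFP11,ParBon04}. Step~2 parallels the Puiseux factorisation of stable polynomials in two variables due to Bickel, Knese, Pascoe and Sola \cite{BKPS}. The device of testing a numerator along curves derived from this factorisation also appears there; see \cite{Kol24} for a description of the numerators which give bounded quotients.
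\end{rem}

\begin{ex}\label{ex:one}
Let $G(s)=r(s)/(p_0(s)+p_1(s)e^{-\tau s})$, where $r\ne0$ and the denominator has no zeros in $\overline{\CC_+}$. Suppose that $\phi=p_1/p_0$ satisfies $1-|\phi(i\omega)|\asymp|\omega|^{-n}$ as $|\omega|\to\infty$ for some $n\in\NN$, and let $k=\deg p_0-\deg r$. Since $\phi'(s)=O(|s|^{-2})$, for large $|s|$ we have $|\phi(s)e^{-\tau s}|\le|\phi(i\im s)|$ if $0\le\re s\le1$, and $|\phi(s)e^{-\tau s}|\le e^{-\tau/2}$ if $\re s\ge1$. Hence $|G(s)|\lesssim|s|^{n-k}$ for large $s\in\overline{\CC_+}$. This order is attained at the arbitrarily large frequencies $\omega$ for which $\phi(i\omega)e^{-i\tau\omega}$ is negative. Thus $G$ is $H^\infty$-stable if and only if $k\ge n$. In that case $G_\infty=0$, so by Theorem~\ref{thm:comm} the system is BIBO stable if and only if $k\ge n+1$.
\end{ex}

\section{Sharpness in two model systems}\label{sec:sharp}

Both results of this section rest on the fact that if $G$ is the Laplace transform of a finite measure $\mu$, then
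\begin{equation}\label{eq:test}
G(\delta+i\omega)-G(2\delta+i\omega)=\int_{[0,\infty)}\big(e^{-\delta t}-e^{-2\delta t}\big)e^{-i\omega t}\,\dd\mu(t)
\end{equation}
for $\delta>0$ and $\omega\in\RR$. We begin with the system of Partington and Bonnet. It shows that Corollary~\ref{cor:filter} and the last assertion of Theorem~\ref{thm:main} fail for $\beta=1/2$, even with a single delay.

\begin{thm}\label{thm:PB}
Let $\gamma\in\RR$. The function $G_\gamma$ in \eqref{eq:PB} is $H^\infty$-stable if and only if $\gamma\ge1$, and it is BIBO stable if and only if $\gamma>3/2$.
\end{thm}

\begin{proof}
Let $\phi(s)=s/(s+1)$. Then $|\phi|<1$ on $\overline{\CC_+}$ and $1-|\phi(i\omega)|\asymp\omega^{-2}$ as $|\omega|\to\infty$, so the estimates in Example~\ref{ex:one} give the first assertion. By Corollary~\ref{cor:filter} applied to $G_1$, the function $G_\gamma$ is BIBO stable for $\gamma>3/2$. Since $(s+1)^{-\beta}$ is BIBO stable for all $\beta\ge0$, it remains to show that $G=G_{3/2}$ is not. Suppose that $G$ is the Laplace transform of a finite measure $\mu$.

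Let $R=2^j$ be large and put $\delta=R^{-2}$. For $R\le k<2R$ let $x_k=(2k+1)\pi$ and $\omega_k=x_k+1/x_k$. If $k$ is an integer and $s=a\delta+i\omega_k$ with $a\in\{1,2\}$, then
$$\log\phi(s)=-\frac1s+\frac1{2s^2}+O(R^{-3})=\frac{i}{x_k}-\frac{1}{2x_k^2}+O(R^{-3})$$
and $e^{-s}=-\exp(-a\delta-i/x_k)$. Hence $1+\phi(s)e^{-s}=a\delta+1/(2x_k^2)+O(R^{-3})$, and
$$G(s)=\frac{(s+1)^{-5/2}}{1+\phi(s)e^{-s}}=\frac{(ix_k)^{-5/2}}{a\delta+1/(2x_k^2)}\big(1+O(R^{-1})\big).$$
It follows that
$$\re\Big(i^{5/2}\big(G(\delta+i\omega_k)-G(2\delta+i\omega_k)\big)\Big)\gtrsim R^{-1/2}.$$
By \eqref{eq:test}, the functions
$$\psi_j(t)=R^{-1/2}\big(e^{-\delta t}-e^{-2\delta t}\big)\sum_{R\le k<2R}e^{-i\omega_kt},\quad t\ge0,$$
therefore satisfy $|\int\psi_j\,\dd\mu|\gtrsim1$ for all large $j$.

We now use van der Corput's estimate \cite[Theorem~2.2]{GraKol91}. It states that if $\Phi$ is real-valued and $|\Phi''|\asymp\lambda>0$ on $[R,2R]$, then
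$$\Big|\sum_{R\le k<2R}e^{i\Phi(k)}\Big|\lesssim R\lambda^{1/2}+\lambda^{-1/2}.$$
For $t>0$ we apply it to $\Phi(k)=-t\omega_k$, with $\lambda=tR^{-3}$. Writing $u=\delta t=4^{-j}t$ and using $e^{-u}-e^{-2u}\le ue^{-u}$, we obtain
$$|\psi_j(t)|\lesssim\big(u^{3/2}+u^{1/2}\big)e^{-u}.$$
Hence $\sum_j|\psi_j|$ is bounded on $[0,\infty)$. But then $\sum_j|\int\psi_j\,\dd\mu|<\infty$, which is a contradiction.
\end{proof}

Our second system has two incommensurate delays, and the transfer function of its associated difference system is zero. It shows that one cannot take $\eps=0$ in \eqref{eq:peaks}, and that the implication from (ii) to (i) in Theorem~\ref{thm:comm} fails without commensurability.

\begin{thm}\label{thm:two}
There exists an irrational $\alpha\in(0,1)$ such that
$$G(s)=\frac{s}{(s+1)^5(2-e^{-s}-e^{-\alpha s})}$$
is $H^\infty$-stable and satisfies $\sum_{\ell\in\ZZ}M_\ell^2<\infty$, but is not BIBO stable.
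\end{thm}

\begin{proof}
We write $\|x\|=\dist(x,\ZZ)$ and use standard facts about continued fractions \cite{Khi64}. Let $\alpha=[0;a_1,a_2,\dots]$ have convergents $p_j/q_j$, where $a_1=2$ and $a_{j+1}=\lceil q_j/\sqrt j\,\rceil$ for $j\ge1$. Since $q_j\ge j$ we have $q_{j+1}\asymp q_j^2/\sqrt j$. Moreover, $\|q_j\alpha\|=|q_j\alpha-p_j|\asymp1/q_{j+1}$. So the numbers $H(q)=q^{-4}\|q\alpha\|^{-2}$, $q\in\NN$, satisfy
\begin{equation}\label{eq:H}
H(q_j)\asymp1/j,\quad j\ge1.
\end{equation}
For $1\le q<q_{j+1}$ we have $\|q\alpha\|\ge\|q_j\alpha\|$. Hence the points $q\alpha$, $0\le q<q_{j+1}$, are at least $\|q_j\alpha\|$ apart modulo one, and
$$\sum_{q_j\le q<q_{j+1}}H(q)^2\le q_j^{-8}\sum_{1\le q<q_{j+1}}\|q\alpha\|^{-4}\lesssim H(q_j)^2.$$
Thus $\sum_qH(q)^2<\infty$.

Let $s=\sigma+i\omega$ with $\sigma\ge0$ and $\omega=2\pi(q+x)$, where $q\in\ZZ\setminus\{0\}$ and $|x|\le1/2$. Since $1-r\cos\theta\ge\sin^2(\theta/2)$ for $0\le r\le1$, we have
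$$\re(2-e^{-s}-e^{-\alpha s})\ge4\big(x^2+\|q\alpha+x\alpha\|^2\big)\ge2\|q\alpha\|^2,$$
and hence $|G(s)|\lesssim H(|q|)$. In the half-strip $\sigma\ge0$, $|\omega|\le\pi$, the only zero of the denominator is a simple zero at the origin, and $G$ is bounded there. So $G$ is $H^\infty$-stable and $\sum_\ell M_\ell^2<\infty$.

Now let $x_j=(p_j-q_j\alpha)/(1+\alpha)$, $\omega_j=2\pi(q_j+x_j)$ and $\delta_j=x_j^2$. Then $e^{-i\omega_j}=e^{-2\pi ix_j}$ and $e^{-i\alpha\omega_j}=e^{2\pi ix_j}$. For $s=a\delta_j+i\omega_j$ with $a\in\{1,2\}$ this gives
$$2-e^{-s}-e^{-\alpha s}=\big(a(1+\alpha)+4\pi^2\big)\delta_j+O(|x_j|^3),$$
while $s(s+1)^{-5}=\omega_j^{-4}(1+o(1))$. By \eqref{eq:H},
$$|G(\delta_j+i\omega_j)-G(2\delta_j+i\omega_j)|\asymp q_j^{-4}\delta_j^{-1}\asymp1/j$$
for large $j$. On the other hand $2\delta_{j+1}\le\delta_j$ for all $j\ge j_0$, say, so that $\sum_{j\ge j_0}(e^{-\delta_jt}-e^{-2\delta_jt})\le1$ for all $t\ge0$. If $G$ were BIBO stable, then \eqref{eq:test} would imply that the harmonic series converges.
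\end{proof}

\begin{rem}
For incommensurate delays condition \eqref{eq:peaks} is only claimed to be sufficient. The proof of Theorem~\ref{thm:two} indicates that an exact criterion in this case has to involve Diophantine properties of the delays, and we do not give one here.
\end{rem}

\end{document}
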